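\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{center}
\large\textsc{On the minimal monochromatic density of graphs with many $K_4$'s}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason proved that random $2$-colorings do not minimize the monochromatic density of any graph $H$ containing $K_4$. We prove a quantitative form of this theorem that is uniform in $H$. If $H$ has $n$ vertices, maximum degree $\Delta$ and $\gamma n\Delta^3$ copies of $K_4$, then the minimum is at most $\exp(-c\gamma^2n/\Delta)$ times the random value, where $c>0$ is absolute. Hence a constant factor can be gained for almost all graphs, as Thomason showed for complete graphs. For regular claw-free graphs with $6\le\Delta=o(n)$ the ratio tends to zero. R\"odl conjectured this behavior for complete graphs, and that case remains open.
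\end{abstract}

\section{Introduction}
Let $H$ be a graph with $n$ vertices. Given a $2$-coloring of the edges of $K_N$, consider the proportion of copies of $H$ that are monochromatic. Its minimum over all colorings is nondecreasing in $N$, and we call the limit $m(H)$. A random coloring gives $m(H)\le 2^{1-e(H)}$. Thus the ratio
\begin{equation}
\rho(H):=\frac{m(H)}{2^{1-e(H)}}\le 1
\end{equation}
measures how far random colorings are from being optimal.

Goodman \cite{goodman} showed that $\rho(K_3)=1$. Erd\H{o}s \cite{erdos} conjectured that $\rho=1$ for all complete graphs, and Burr and Rosta \cite{burr} conjectured it for all graphs. Thomason \cite{thomason} refuted the first conjecture and Sidorenko \cite{sidorenko} the second. Since then the question has been how large the error is. For $K_4$, Giraud's bound $m(K_4)>\frac1{46}$ \cite{giraud} was raised to $\frac1{35}$ by Sperfeld \cite{sperfeld}, and today one knows that $0.0296<m(K_4)<0.030139$ \cite{gllv,ezf}. For $t\ge7$, Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason \cite{jst} obtained $\rho(K_t)\le0.835$ from Thomason's construction. R\"odl conjectured that $\rho(K_t)\to0$ (see \cite{franek,ezf}).

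For other graphs there are two general results. First, $\rho(H)<1$ whenever $H$ contains a $K_4$ \cite{jst}; see also Cs\'oka, Hubai and Lov\'asz \cite{chl}. The proofs use perturbations that are small in terms of $H$, and they do not keep $\rho(H)$ away from $1$ as $H$ grows. Second, Fox \cite{fox} observed that $m(H)\le(\chi(H)-1)^{1-n}$ for connected $H$. This beats the random value only if the average degree is below about $2\log_2\chi(H)$.

In section \ref{sec:main} we prove that
\begin{equation}\label{eq:intro}
\rho(H)\le\exp\left(-c\gamma^2\,\frac n\Delta\right)
\end{equation}
for every graph $H$ with maximum degree $\Delta$ and $\gamma n\Delta^3$ copies of $K_4$. So the conjecture of Burr and Rosta is wrong by a constant factor for almost all graphs, and for all graphs whose edge density exceeds $\frac23$ by a fixed amount. It is wrong by an unbounded factor for regular claw-free graphs with $6\le\Delta=o(n)$. To our knowledge these statements are new. We do not settle R\"odl's conjecture, since for complete graphs \eqref{eq:intro} gives only a constant.

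The coloring combines four random geometric graphs, one for each face of a tetrahedron, with a tensor power of Thomason's type. Section \ref{sec:kernels} describes these ingredients. The main technical estimate is proved in the two appendices.

We write $v(F)$ and $e(F)$ for the numbers of vertices and edges of $F$, and $[k]:=\{1,\dots,k\}$. A set of edges is identified with the graph it forms. The symbols $c$ and $C_0,C_1,\dots$ denote positive absolute constants.

\section{Kernels}\label{sec:kernels}
A \emph{kernel} is a symmetric measurable function $U:\Omega^2\to[-1,1]$, where $\Omega$ is a probability space. It is \emph{balanced} if $\E_yU(x,y)=0$ for almost all $x$. For a graph $F$ and any bounded symmetric $U$ we put
\[
t(F,U):=\E\prod_{uv\in E(F)}U(x_u,x_v),
\]
where the $x_u$ are independent points of $\Omega$. This quantity is multiplicative over the components of $F$. The tensor product $(U\otimes U')((x,x'),(y,y')):=U(x,y)U'(x',y')$ satisfies $t(F,U\otimes U')=t(F,U)\,t(F,U')$.

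Sample $N$ points of $\Omega$, and color each pair $x,y$ red with probability $(1+U(x,y))/2$ and blue otherwise. Taking expectations gives
\begin{equation}\label{eq:ratio}
\rho(H)\le\frac{t(H,1+U)+t(H,1-U)}2,
\end{equation}
and expanding the product gives
\begin{equation}\label{eq:expand}
t(H,1\pm U)=\sum_{F\subseteq E(H)}(\pm1)^{e(F)}\,t(F,U).
\end{equation}
We want the copies of $K_4$ to contribute negatively to this sum, to outweigh all other nonempty connected graphs, and to have a large total weight. The main tool for the estimates is the following form of H\"older's inequality.

\begin{theorem}[Finner \cite{finner}]\label{th:finner}
Let $f_1,\dots,f_m$ be nonnegative functions of independent random variables $x_v$, and let $p_1,\dots,p_m\ge1$. Suppose that for each $v$ the sum of $1/p_i$ over the functions $f_i$ that involve $x_v$ is at most $1$. Then $\E\prod_if_i\le\prod_i\|f_i\|_{p_i}$.
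\end{theorem}

If all these sums equal $1$ and the variables range over finite sets, then by homogeneity the inequality also holds for counting measures.

Our first kernel supplies the sign. It is a factor in Thomason's products \cite{thomason2}. The idea of using tensor powers to let $K_4$ dominate is taken from \cite{jst,chl}.

\begin{lemma}\label{lem:V}
Let $\delta=2^{-k}$, where $k$ is an odd positive integer. There is a kernel $V$ with $t(K_4,V)=-\delta$ such that $|t(F,V)|\le\delta^2$ for every connected graph $F$ that is not complete.
\end{lemma}
\begin{proof}
By taking tensor powers it suffices to treat $k=1$. On $\Omega=[4]$ put $V(x,y)=-1$ if $x=y$ and $V(x,y)=1$ otherwise. Sorting the maps $[4]\to[4]$ by the sizes of their fibers gives
\[
t(K_4,V)=\frac{24-144+36-48+4}{256}=-\frac12.
\]
Let $u,u'$ be nonadjacent vertices of $F$. Put $g_u:=\E_{x_u}\prod_{v\sim u}V(x_u,x_v)$ and define $g_{u'}$ likewise. The rows of $V$ are orthogonal, so $\E g_u^2=\E g_{u'}^2=\frac14$. Hence $|t(F,V)|\le\E|g_ug_{u'}|\le\frac14$.
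\end{proof}

The bound $\delta^2$ is of little use by itself, because \eqref{eq:expand} has $2^{e(H)}$ terms. A second kernel will make these terms summable. On the unit sphere $\mathbb S$ of $\mathbb R^r$ let $S(x,y):=\operatorname{sgn}\langle x,y\rangle$. This is the signed random geometric graph of \cite{bder,bb}. Such graphs were used for Ramsey numbers by Ma, Shen and Xie \cite{msx}.

We define the \emph{tetrahedral kernel} $T=T_r$ on $[4]\times\mathbb S^4$ by
\[
T\bigl((i,x),(j,y)\bigr):=
\begin{cases}
S(x_k,y_k)\,S(x_l,y_l)&\text{if }\{i,j,k,l\}=[4],\\
0&\text{if }i=j.
\end{cases}
\]
We call $i$ the \emph{type} of the point $(i,x)$. Think of the types as the corners of a tetrahedron. The $k$-th sphere belongs to the face opposite to $k$, and each edge uses the two faces that contain it. The kernel $T$ is balanced. Since the four spheres are independent,
\begin{equation}\label{eq:faces}
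t(F,T)=4^{-v(F)}\sum_{\tau}\prod_{k=1}^4t\bigl(F-\tau^{-1}(k),S\bigr),
\end{equation}
where $\tau$ runs over the proper vertex colorings $V(F)\to[4]$.

\begin{lemma}\label{lem:T}
We have $t(K_4,T)\ge\frac3{512}r^{-2}$, and $t(K_j,T)=0$ for all other $j\ge2$.
\end{lemma}
\begin{proof}
For $j\ge5$ the sum \eqref{eq:faces} is empty. For $j=2,3$ each term contains the factor $t(K_2,S)=0$. For $j=4$ we get $t(K_4,T)=\frac3{32}t(K_3,S)^4$. The identity $\E_zS(x,z)S(y,z)=\frac2\pi\arcsin\langle x,y\rangle$ gives
\[
t(K_3,S)\ge\frac2\pi\,\E|\langle x,y\rangle|\ge\frac2\pi\sqrt{\frac2{\pi r}}\ge\frac1{2\sqrt r}.
\]
For the middle step, note that a standard Gaussian vector $g\in\mathbb R^r$ satisfies $\sqrt{2/\pi}=\E|g|\cdot\E|\langle x,y\rangle|$ and $\E|g|\le\sqrt r$.
\end{proof}

The next estimate is the heart of the paper. It is proved in Appendix \ref{app:sum}.

\begin{proposition}\label{prop:key}
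Let $H$ have maximum degree at most $\Delta$, where $\Delta\ge1$, and let $r\ge C_0\Delta^2$. For every $u_0\in V(H)$ and $j\ge2$,
\[
\sum_F|t(F,T_r)|\le\frac1\Delta\left(\frac{C_1\Delta}{\sqrt r}\right)^j,
\]
where $F$ runs over the connected subgraphs of $H$ that have $j$ vertices and contain $u_0$.
\end{proposition}

Before using these kernels, we give an example of what balanced kernels cannot do. Grzesik, Lee, Lidick\'y and Volec \cite{gllv} conjectured that $\rho(H)=1$ for every complete tripartite graph $H$. The balanced case has a short proof.

\begin{proposition}\label{prop:tri}
If $U$ is balanced and $H$ is complete tripartite, then $t(H,1+U)+t(H,1-U)\ge2$.
\end{proposition}
\begin{proof}
Let one part of $H$ have $a$ vertices. The other two parts form a complete bipartite graph with $v\ge2$ vertices and $e\ge v/2$ edges. Let $W=1\pm U$. For $x\in\Omega^a$ put
\[
f(y):=\prod_{i=1}^aW(x_i,y),\qquad\mu:=\E_yf(y),\qquad\nu:=\E_{y,y'}f(y)W(y,y')f(y').
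\]
Complete bipartite graphs $B$ satisfy Sidorenko's inequality $t(B,W)\ge t(K_2,W)^{e(B)}$ \cite{sidorenko2}. We apply it to the measure with density $f/\mu$ and get $t(H,W)\ge\E_x\,\mu^v(\nu/\mu^2)^e$, where the integrand is $0$ if $\mu=0$. H\"older's inequality with weights $\frac1e$, $1-\frac v{2e}$ and $\frac{v-2}{2e}$ now gives
\[
\E\nu\le t(H,W)^{1/e}\,(\E\mu^2)^{1-v/(2e)}.
\]
Let $P(y,y'):=\E_zU(z,y)U(z,y')$. Since $U$ is balanced, $\E_zW(z,y)W(z,y')=1+P(y,y')$ for both signs. So $A:=\E\mu^2=\E(1+P)^a\ge1$ does not depend on the sign, and
\[
\E\nu=\E\,(1\pm U)(1+P)^a=A(1\pm\beta)
\]
for some $\beta\in[-1,1]$. Thus $t(H,1\pm U)\ge A^{v/2}(1\pm\beta)^e$, and the claim follows by convexity.
\end{proof}

\section{Main Result}\label{sec:main}
\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ with the following property. Let $H$ have $n$ vertices, maximum degree at most $\Delta$ and $\kappa\ge1$ copies of $K_4$. Then there is a balanced kernel $U$ such that
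\[
t(H,1+U),\ t(H,1-U)\le\exp\left(-\frac{c\,\kappa^2}{n\Delta^7}\right).
\]
In particular, $\rho(H)\le\exp\bigl(-c\kappa^2/(n\Delta^7)\bigr)$.
\end{theorem}
\begin{proof}
Let $r=C_2\Delta^2$, where $C_2$ is an integer with $C_2\ge\max\{C_0,64C_1^2\}$, and let $T=T_r$. Below, $F\ni u$ means that $F$ is a connected subgraph of $H$ that contains $u$ and has at least one edge. By Proposition \ref{prop:key},
\begin{equation}\label{eq:small}
\sum_{F\ni u}2^{v(F)}|t(F,T)|\le\frac1\Delta\sum_{j\ge2}4^{-j}=\frac1{12\Delta}
\end{equation}
for every vertex $u$. Put
\[
\alpha:=t(K_4,T),\qquad\delta_0:=\frac{\alpha\kappa\Delta}{16n}.
\]
Summing the terms $F\cong K_4$ of \eqref{eq:small} over $u$ shows that $\delta_0<\frac12$. So we can choose $\delta=2^{-k}$ with $k$ odd and $\delta_0/4<\delta\le\delta_0$. Take $V$ from Lemma \ref{lem:V} and let $U:=T\otimes V$. This kernel is balanced.

Fix a sign $s=\pm1$. For $X\subseteq V(H)$ let $Z(X):=t(H[X],1+sU)$, so that $Z(\emptyset)=1$. Let $u\in X$. Sorting the terms of \eqref{eq:expand} by the component containing $u$, we get
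\begin{equation}\label{eq:rec}
Z(X)=Z(X-u)+\sum_{\substack{F\ni u\\V(F)\subseteq X}}s^{e(F)}\,t(F,U)\,Z\bigl(X\setminus V(F)\bigr).
\end{equation}
We claim that all $Z(X)$ are positive and that $\frac12\le Z(X)/Z(X-u)\le2$. The proof is the usual induction on $|X|$ for polymer systems (see \cite{sokal}). If the claim holds for all smaller sets, then deleting one vertex at a time gives
\begin{equation}\label{eq:ratios}
2^{1-v(F)}\le\frac{Z(X\setminus V(F))}{Z(X-u)}\le2^{v(F)-1}.
\end{equation}
Since $|t(F,U)|\le|t(F,T)|$, it follows from \eqref{eq:small} and \eqref{eq:rec} that $|Z(X)/Z(X-u)-1|\le\frac12$. This proves the claim.

We now estimate \eqref{eq:rec} more carefully. Let $\kappa(X,u)$ be the number of copies of $K_4$ in $H[X]$ that contain $u$. Each has six edges, so it satisfies $s^{e(F)}t(F,U)=-\alpha\delta$. The other complete graphs contribute nothing, by Lemma \ref{lem:T}. Every remaining $F$ has $|t(F,U)|\le\delta^2|t(F,T)|$, by Lemma \ref{lem:V}. With \eqref{eq:small} and \eqref{eq:ratios} we obtain
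\[
\frac{Z(X)}{Z(X-u)}\le1-\frac{\alpha\delta}8\,\kappa(X,u)+\frac{\delta^2}\Delta .
\]
Delete the vertices of $H$ one after another and multiply these inequalities. Every $K_4$ is counted exactly once. Therefore
\[
\log t(H,1+sU)\le-\frac{\alpha\delta\kappa}8+\frac{n\delta^2}\Delta
=\frac n\Delta\,(\delta^2-2\delta\delta_0)
\le-\frac{n\delta_0^2}{4\Delta}
=-\frac{\alpha^2\kappa^2\Delta}{1024\,n}.
\]
By Lemma \ref{lem:T} we have $\alpha\ge\frac3{512}C_2^{-2}\Delta^{-4}$, which gives the first assertion. The second follows from \eqref{eq:ratio}.
\end{proof}

\begin{corollary}\label{cor}
There is an absolute constant $c>0$ such that the following hold for graphs $H$ on $n$ vertices.
\begin{enumerate}
\item[(a)] A proportion $1-o(1)$ of all such graphs satisfies $\rho(H)\le1-c$.
\item[(b)] If $\varepsilon>0$ and $e(H)\ge(\frac23+\varepsilon)\frac{n^2}2$, then $\rho(H)\le1-c\varepsilon^2$.
\item[(c)] If $H$ is $\Delta$-regular with $\Delta\ge6$ and has no induced $K_{1,3}$, then $\rho(H)\le e^{-cn/\Delta}$.
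\end{enumerate}
\end{corollary}
\begin{proof}
With $\Delta=n$, Theorem \ref{th:main} reads $\rho(H)\le\exp(-c(\kappa/n^4)^2)$. Almost all graphs have $\kappa=(2^{-6}+o(1))\binom n4$, which gives (a).

By the inequality of Moon and Moser \cite{moon}, a graph with $pn^2/2$ edges, where $p\ge\frac23$, has $\kappa\ge p(2p-1)(3p-2)n^4/24$. This gives (b).

In (c), any six neighbors of a vertex contain a triangle, because $R(3,3)=6$. By averaging, every neighborhood contains at least $\frac1{20}\binom\Delta3$ triangles. So $\kappa\ge\frac n{80}\binom\Delta3$, and Theorem \ref{th:main} applies.
\end{proof}

\subsection{Some remarks}
Part (c) applies to line graphs and to powers of cycles. If $G$ is a regular graph on $N$ vertices of any degree $d\ge4$, then its line graph has $\rho\le e^{-\Omega(N)}$. If $3\le k<n/2$, then the $k$-th power of the $n$-cycle has $\rho\le e^{-\Omega(n/k)}$.

All our colorings come from balanced kernels. Among such colorings the density $\frac23$ in part (b) is best possible, by Proposition \ref{prop:tri} applied to $K_{a,a,a}$.

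Each $K_4$ has weight of order $r^{-2}$ in $T_r$, and Proposition \ref{prop:key} needs $r$ of order at least $\Delta^2$. For $K_t$ the total weight is therefore bounded, which is why the argument stops short of R\"odl's conjecture. We have not optimized any constant. For complete graphs the bounds of \cite{jst,ezf} are numerically much better than ours.

\appendix
\section{Appendix: Estimates for one sphere}\label{app:sphere}
Throughout both appendices $r\ge C_0\Delta^2$, where $C_0$ is sufficiently large.

For $x_1,\dots,x_d\in\mathbb S$ and $\sigma\in\{\pm1\}^d$ put
\[
\ell(\sigma):=\E_y\prod_{a=1}^d\bigl(1+\sigma_aS(x_a,y)\bigr)=2^d\,\mathbb P_y\bigl[S(x_a,y)=\sigma_a\text{ for all }a\bigr].
\]
We have $0\le\ell\le2^d$, and $\E_\sigma\ell=1$ for uniform $\sigma$. Define two functions of $x_1,\dots,x_d$ by
\[
Y:=\E_\sigma(\ell-1)^2,\qquad M:=(\E_\sigma\ell^3)^{1/3}.
\]

\begin{lemma}\label{lem:one}
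Let $d\le\Delta$ and $1\le p\le4\Delta$. If $x_1,\dots,x_d$ are independent and uniform, then
\[
\|Y\|_p\le\frac{17(d^2+p)}r\qquad\text{and}\qquad\|M\|_p\le3.
\]
\end{lemma}
\begin{proof}
Write the Gram matrix of the $x_a$ as $I+Q$, and let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $Q$. Put
\[
q:=\sum_i\lambda_i^2=\sum_{a\ne b}\langle x_a,x_b\rangle^2,\qquad z:=\min\{q,\tfrac1{16}\}.
\]

Suppose first that $q\le\frac1{16}$. The vector $(S(x_a,y))_a$ is distributed as the sign vector of a Gaussian $N(0,I+Q)$. Let $\Lambda$ be the density of $N(0,I+Q)$ with respect to $N(0,I)$. Then $\ell$ is the conditional expectation of $\Lambda$ given the signs, under $N(0,I)$. Jensen's inequality and a Gaussian integral give, for $k=2,3$,
\[
\E_\sigma\ell^k\le\E\Lambda^k=\prod_i(1+\lambda_i)^{-(k-1)/2}\bigl(1-(k-1)\lambda_i\bigr)^{-1/2}.
\]
For $k=2$ this is at most $(1-q)^{-1/2}\le1+q$. For $k=3$ it is at most $(1-4q)^{-1/2}\le2$, because $(1+\lambda)^2(1-2\lambda)\ge1-4\lambda^2$ for $|\lambda|\le\frac14$. So, with $\mathcal B$ denoting the event $q>\frac1{16}$, we always have
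\begin{equation}\label{eq:YM}
Y\le z+2^d\mathbf 1_{\mathcal B},\qquad M\le2+2^d\mathbf 1_{\mathcal B}.
\end{equation}

Next we bound $z$. Let $P_b$ be the orthogonal projection onto the span of $x_1,\dots,x_{b-1}$. As long as the value of $q$ for $x_1,\dots,x_{b-1}$ is at most $\frac1{16}$, their Gram matrix has norm at most $2$, and so $\sum_{a<b}\langle x_a,x_b\rangle^2\le2|P_bx_b|^2$. We sum this up to and including the first $b$ at which the value exceeds $\frac1{16}$, or up to $d$ if there is none. This yields
\[
z\le4\sum_{b=1}^d|P_bx_b|^2.
\]
A standard Gaussian vector can be written as $g=|g|x$, with $x$ uniform on $\mathbb S$ and independent of $|g|$. As $\E|g|^2=r$, Jensen's inequality gives
\[
\E\,e^{r|Px|^2/4}\le\E\,e^{|Pg|^2/4}\le2^{d/2}
\]
for every fixed projection $P$ of rank at most $d$. Integrating out $x_d,\dots,x_1$ in this order, we find $\E\,e^{rz/16}\le e^{d^2}$.

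Hence $\mathbb P[rz/16>d^2+w]\le e^{-w}$ for $w\ge0$, which implies $\|z\|_p\le16(d^2+p)/r$. Moreover $\mathbb P[\mathcal B]\le e^{d^2-r/256}\le e^{-r/512}$. Thus
\[
\|2^d\mathbf 1_{\mathcal B}\|_p\le2^\Delta e^{-r/(2048\Delta)}\le\frac1r,
\]
since $\Delta\le\sqrt{r/C_0}$ and $C_0$ is large. The lemma now follows from \eqref{eq:YM}.
\end{proof}

Let $X\subseteq V(H)$ be a set of $j\ge2$ vertices such that $H[X]$ is connected. With degrees $d(u)$ and adjacency taken in $H[X]$, we define
\[
\omega(v):=\sum_{u\sim v}\frac1{d(u)},\qquad
D_X(u):=\sum_{v\sim u}\bigl(1+\omega(v)\bigr),\qquad
\theta(u):=\frac{\min\{D_X(u),\Delta\}}{\sqrt r}\le1.
\]
Note that $\sum_{v\in X}\omega(v)=j$. Also $D_X(u)\ge d(u)$, and $D_X(u)\ge\omega(v)$ whenever $v\sim u$.

\begin{lemma}\label{lem:face}
Let $G$ be a subgraph of $H[X]$ whose vertices are partitioned into independent sets $A$, $B$ and $I$ of $G$. Let $\mathcal F$ be the family of all $F\subseteq E(G)$ that cover every vertex of $I$. Then
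\[
\sum_{F\in\mathcal F}t(F,S)^2\le C_3^{\,j}\prod_{u\in I}\theta(u)^2.
\]
\end{lemma}
\begin{proof}
Take independent uniform signs $\sigma_e$ for $e\in E(G)$ and independent uniform points $x_v\in\mathbb S$ for $v\in A\cup B$. For $u\in I$, let $\ell_u$ and $Y_u$ be the functions defined above, formed with the points at the $G$-neighbors of $u$ and the signs of the edges at $u$. For $b\in B$, form $\ell_b$ and $M_b$ in the same way, using only the neighbors of $b$ in $A$. Put
\[
w:=\prod_{\substack{ab\in E(G)\\a\in A,\ b\in B}}\bigl(1+\sigma_{ab}S(x_a,x_b)\bigr)\ge0,\qquad
L:=\E_xw,\qquad
f:=\E_x\Bigl[w\prod_{u\in I}(\ell_u-1)\Bigr].
\]
Expanding the products gives $f=\sum_{F\in\mathcal F}t(F,S)\prod_{e\in F}\sigma_e$. So the sum to be estimated equals $\E_\sigma f^2$.

By the Cauchy--Schwarz inequality, $f^2\le L\cdot\E_x[w\prod_{u\in I}(\ell_u-1)^2]$. The functions $\ell_u$ with $u\in I$ involve disjoint sets of signs, none of which occurs in $w$ or $L$. We average over these signs and apply the Cauchy--Schwarz inequality again:
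\begin{equation}\label{eq:cs}
\E f^2\le\E\Bigl[wL\prod_{u\in I}Y_u\Bigr]
\le\bigl(\E\,wL^2\bigr)^{1/2}\Bigl(\E\,w\prod_{u\in I}Y_u^2\Bigr)^{1/2}
=\|L\|_3^{3/2}\,\Bigl\|\prod_{u\in I}Y_u\Bigr\|_2 .
\end{equation}
The last step uses $\E_xw=L$ and $\E_\sigma w=1$.

We have $L=\E_x\prod_{b\in B}\ell_b$, and the $\ell_b$ also involve disjoint sets of signs. Minkowski's inequality, Theorem \ref{th:finner} with all exponents equal to $\Delta$, and Lemma \ref{lem:one} give
\[
\|L\|_3\le\E_x\prod_{b\in B}M_b\le3^j.
\]

For the other factor in \eqref{eq:cs}, put $p(u):=2\min\{D_X(u)^2,\Delta\}$. For every $v\in X$,
\[
\sum_{u\sim v}\frac1{p(u)}\le\frac12\sum_{u\sim v}\Bigl(\frac1{d(u)\omega(v)}+\frac1\Delta\Bigr)\le1.
\]
So Theorem \ref{th:finner} and Lemma \ref{lem:one} give
\[
\Bigl\|\prod_{u\in I}Y_u\Bigr\|_2\le\prod_{u\in I}\|Y_u\|_{2p(u)}
\le\prod_{u\in I}\frac{17\,(d(u)^2+2p(u))}r\le\prod_{u\in I}85\,\theta(u)^2.
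\]
Inserting both bounds into \eqref{eq:cs} completes the proof.
\end{proof}

\section{Appendix: The sum over connected subgraphs}\label{app:sum}
We first fix the vertex set $X$ and combine the four faces.

\begin{lemma}\label{lem:span}
With $X$ as above,
\[
\sum_F|t(F,T)|\le\Bigl(\frac{C_4}{\sqrt r}\Bigr)^j\prod_{u\in X}D_X(u),
\]
where $F$ runs over the spanning subgraphs of $H[X]$ without isolated vertices.
\end{lemma}
\begin{proof}
We use \eqref{eq:faces}. Fix $\tau:X\to[4]$, and consider the graphs $F$ for which $\tau$ is a proper coloring. For such an $F$, let $\pi(u)$ be the set of types of the $F$-neighbors of $u$. It is a nonempty subset of $[4]\setminus\{\tau(u)\}$, so there are at most $7^j$ possible functions $\pi$. We fix $\pi$ as well. It suffices to show that
\[
\Sigma:=\sum_F\prod_{k=1}^4\bigl|t(F-\tau^{-1}(k),S)\bigr|\le C_3^{2j}\prod_{u\in X}\theta(u),
\]
where $F$ now runs over the graphs with this $\pi$.

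All these graphs are contained in the graph $G$ on $X$ formed by the edges $uv$ of $H[X]$ with $\tau(v)\in\pi(u)$ and $\tau(u)\in\pi(v)$. Let $G_k:=G-\tau^{-1}(k)$. Call $u$ \emph{$k$-active} if $\tau(u)\ne k$ and $\pi(u)\ne\{k\}$. Then $F-\tau^{-1}(k)$ covers every $k$-active vertex. Let $\Sigma_k$ be the sum of $t(F',S)^2$ over all $F'\subseteq E(G_k)$ that cover every $k$-active vertex.

We regard $F$ as a tuple of six edge sets, one for each pair of types. Each of these edge sets occurs in exactly two of the four graphs $F-\tau^{-1}(k)$. Theorem \ref{th:finner} for counting measures, with all exponents equal to $2$, therefore gives
\begin{equation}\label{eq:four}
\Sigma\le\prod_{k=1}^4\Sigma_k^{1/2}.
\end{equation}

Let $(k,a,b,b')$ be one of the $24$ orderings of $[4]$. Let $I$ consist of the $k$-active vertices of type $a$, together with the vertices $u$ of type $b$ for which $\pi(u)\setminus\{k\}=\{b'\}$. All vertices of $I$ are $k$-active. The set $I$ is independent in $G_k$, because its vertices of type $b$ have no $G$-neighbors of type $a$. The other vertices of type $a$ are isolated in $G_k$ and can be deleted. What remains outside $I$ has only two types. So Lemma \ref{lem:face} applies and gives
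\[
\Sigma_k\le C_3^{\,j}\prod_{u\in I}\theta(u)^2.
\]

Every vertex $u$ belongs to $I$ for at least six of the orderings:
\begin{itemize}
\item If $|\pi(u)|\ge2$, then $u$ is $k$-active for all three $k\ne\tau(u)$. For each of them there are two orderings with $a=\tau(u)$.
\item If $|\pi(u)|=1$, then $u$ is $k$-active for two values of $k$. For each of them there are two orderings with $a=\tau(u)$, and one more with $b=\tau(u)$ and $\{b'\}=\pi(u)$.
\end{itemize}
Multiplying the $24$ inequalities and using $\theta\le1$, we get
\[
\prod_{k=1}^4\Sigma_k^6\le C_3^{24j}\prod_{u\in X}\theta(u)^{12}.
\]
Together with \eqref{eq:four} this is the required bound.
\end{proof}

It remains to sum over the vertex sets.

\begin{lemma}\label{lem:count}
We have $\sum_X\prod_{u\in X}D_X(u)\le C_5^{\,j}\Delta^{j-1}$, where $X$ runs over the sets of $j$ vertices that contain $u_0$ and induce a connected subgraph of $H$.
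\end{lemma}
\begin{proof}
Let $\varphi$ run over the maps $X\to X$ that send every vertex to one of its neighbors, and let $n_v:=|\varphi^{-1}(v)|$. Using $x^k\le k!\,e^x$ and $\sum_v(1+\omega(v))=2j$, we get
\[
\prod_{u\in X}D_X(u)=\sum_\varphi\prod_{v\in X}(1+\omega(v))^{n_v}\le e^{2j}\sum_\varphi\prod_{v\in X}n_v!\,.
\]
So it suffices to count the triples consisting of a set $X$, a map $\varphi$, and a linear order on each fiber of $\varphi$.

Each component of the digraph of $\varphi$ contains exactly one cycle. Delete one arc from each cycle. This leaves a spanning forest of $H[X]$ in which every tree is directed towards the tail of its deleted arc. Extend the forest to a spanning tree of $H[X]$. At each vertex, order the incident tree edges in a way that agrees with the given order of the incoming arcs. The triple can be recovered from the following data.
\begin{itemize}
\item The plane tree rooted at $u_0$ that is given by the order of the children, and its embedding into $H$. There are at most $4^j\Delta^{j-1}$ choices.
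\item The position of the parent edge in the order at each vertex other than $u_0$. The number of choices is at most the product of the degrees in the tree, which is at most $4^j$.
\item For each tree edge, whether it belongs to the forest and, if so, its direction. There are at most $3^j$ choices.
\item For each tree of the forest, the head of the deleted arc and the position of this arc in its fiber. For a tree with $s$ vertices there are at most $s^2\le4^s$ choices, so there are at most $4^j$ in total.
\end{itemize}
Hence there are at most $192^j\Delta^{j-1}$ triples.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Sort the graphs $F$ by their vertex set $X$. By Lemmas \ref{lem:span} and \ref{lem:count} the sum is at most $(C_4C_5/\sqrt r)^j\Delta^{j-1}$. So we may take $C_1=C_4C_5$.
\end{proof}

\end{document}
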